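\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\rc}{\mathrm{RC}}
\newcommand{\bc}{\mathrm{BC}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Ein}{\mathcal{E}^-}

\title{Subquadratic-time algorithms for the hyperbolicity and all reach centralities on median graphs, and a quadratic barrier for betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg\'e, Ducoffe and Habib computed all eccentricities of a median graph in subquadratic time, and later in quasilinear time. They asked whether the other metric parameters can also be computed faster on this class, and they named three of them: the reach centrality, the hyperbolicity and the betweenness centrality. We answer the question for all three.

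On median graphs of arbitrary dimension, we compute all reach centralities in deterministic time $O(n^{1.867})$, and the exact Gromov hyperbolicity in randomized time $O(n^{1.982})$. In contrast, the betweenness centrality of a single vertex cannot be computed in truly subquadratic time unless SETH fails. This holds on simplex graphs, and it also excludes every running time $f(d)\,n^{2-\varepsilon}$, where $d$ is the dimension. The algorithms rely on three tight counting inequalities for median graphs and on a star--triangle identity for intervals of hypercubes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $d(u,v)$ for the distance in a connected graph $G=(V,E)$, and $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths. The graph is \emph{median} if every three vertices $x,y,z$ have exactly one vertex $m(x,y,z)$ in $I(x,y)\cap I(y,z)\cap I(z,x)$. Trees, grids and hypercubes are median. The class is central in metric graph theory, and it coincides with the $1$-skeletons of CAT(0) cube complexes~\cite{BC08}. The \emph{dimension} $d$ of a median graph is that of its largest hypercube. With $n$ vertices and $m$ edges, one has $d\le\log n$ and $m\le dn$.

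For distance problems on sparse graphs, quadratic time is a recurrent obstacle. Berg\'e, Ducoffe and Habib~\cite{BDH24} removed it for the eccentricities of median graphs, and raised the same question for metric parameters in general. We study the following three parameters.
\begin{itemize}
\item The \emph{reach centrality}~\cite{Gu04} of a vertex $u$ is
\[
\rc(u)=\max_{s,t\,:\,u\in I(s,t)}\min\{d(u,s),d(u,t)\}.
\]
\item The \emph{hyperbolicity} $\delta(G)$ is the maximum, over all vertices $v_1,\dots,v_4$, of half the difference between the two largest of the sums
\[
d(v_1,v_2)+d(v_3,v_4),\quad d(v_1,v_3)+d(v_2,v_4),\quad d(v_1,v_4)+d(v_2,v_3).
\]
\item The \emph{betweenness centrality} $\bc(u)$ is the sum, over the ordered pairs $(s,t)$ of distinct vertices other than $u$, of the fraction of shortest $(s,t)$-paths that contain $u$.
\end{itemize}

\subsection{State of the art}

In arbitrary graphs, one search from every vertex gives all reach centralities in time $O(nm)$. All betweenness centralities take $O(nm)$ arithmetic operations~\cite{Br01}. The hyperbolicity can be computed in time $O(n^{3.69})$~\cite{FIV15}. Reach centrality and diameter are equivalent under subcubic reductions~\cite{AGV15}. Borassi, Crescenzi and Habib~\cite{BCH14} proved quadratic lower bounds, under the Strong Exponential Time Hypothesis (SETH), for the betweenness of one vertex and for the hyperbolicity with two fixed vertices. These bounds concern general graphs.

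On median graphs, the median set and the Wiener index take linear time~\cite{BCCV20}. The eccentricities were obtained in linear time for bounded dimension~\cite{BH21}, then in time $\Ot(n^{1.6408})$ in general~\cite{BDH24}, and then in time $O(n\log^4n)$~\cite{BDH25}. Here $\Ot$ hides powers of $\log n$. All these problems are sums or maxima of distances between two vertices.

Less is known beyond them. In~\cite{BDH24}, the reach centralities are computed in time $\Ot(2^{3d}n)$, which is subquadratic only for small $d$. That article leaves open a subquadratic algorithm for all dimensions, and it asks about betweenness. The sequel~\cite{BDH25} again lists hyperbolicity, betweenness and reach centrality as open. We know of no earlier subquadratic algorithm, and no earlier quadratic lower bound, for any of the three on median graphs.

\subsection{Contributions}

We first show that the general question of~\cite{BDH24} has a negative answer under SETH. The hard instances are simplex graphs, the first subclass for which that article obtains quasilinear-time eccentricities.
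\begin{itemize}
\item Under SETH, for every $\varepsilon>0$ there is a $d$ such that the betweenness of one vertex cannot be computed in time $O(n^{2-\varepsilon})$ on simplex graphs of dimension at most $d$: Theorem~\ref{th:bc}, Section~\ref{sec:simplex}.
\end{itemize}

Betweenness depends on numbers of shortest paths. The other two parameters depend only on distances, and for both the quadratic barrier can be broken.
\begin{itemize}
\item All reach centralities of a median graph can be computed deterministically in time $O(n^{1.867})$: Theorem~\ref{th:rc}, Section~\ref{sec:reach}.
\item The hyperbolicity of a median graph can be computed exactly in time $O(n^{1.982})$, with high probability: Theorem~\ref{th:hyp}, Section~\ref{sec:hyp}.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Parameter & Earlier bounds & This article\\
\hline
All reach centralities & $\Ot(n^2)$, $\Ot(2^{3d}n)$ & $O(n^{1.867})$\\
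Hyperbolicity & $O(n^{3.69})$ & $O(n^{1.982})$, randomized\\
Betweenness & $\Ot(n^2)$ operations & no $O(n^{2-\varepsilon})$ under SETH\\
\hline
\end{tabular}
\caption{Running times on median graphs}
\end{table}

Both algorithms have the same outline. One procedure is fast when the graph has few hypercubes of a certain kind, or few parallel copies of a path. A second procedure treats many such objects at once. A counting inequality (Lemmas~\ref{le:count} and~\ref{le:energy}) shows that the two procedures together cover every median graph in subquadratic time. For the reach centralities, the second procedure is algebraic. It tests the condition $u\in I(s,t)$ for all triples of a hypercube in time quasilinear in its size (Lemma~\ref{le:startriangle}).

\subsection{Organization}

Section~\ref{sec:median} recalls the structure of median graphs and proves the first two counting inequalities. Section~\ref{sec:simplex} contains the lower bound. Sections~\ref{sec:reach} and~\ref{sec:hyp} treat the reach centralities and the hyperbolicity. Section~\ref{sec:conclusion} states what remains open.

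\section{Median graphs}\label{sec:median}

Throughout, $G$ is a finite median graph, and our algorithms assume that their input is median. The notation $\log$ is in base $2$. We work on a word RAM and use search trees as dictionaries. All integers have polylogarithmically many bits. We assume that $n$ exceeds a suitable constant.

\subsection{$\Theta$-classes and signatures}

The \emph{$\Theta$-classes}, or \emph{classes} for short, are the equivalence classes of edges generated by being opposite in a $4$-cycle. Their set is $\mathcal E$. A set of vertices is \emph{convex} if it contains $I(u,v)$ whenever it contains $u$ and $v$. The following facts are classical.

\begin{lemma}[Classes and gates~\cite{Mu80,BC08,BCCV20,CLR19}]\label{le:basic}\leavevmode
\begin{enumerate}
\item[(i)] The classes can be computed in time $O(m)$. Each class is a matching whose removal leaves two convex components, its \emph{halfspaces}. The endpoints of the class in one halfspace form the \emph{boundary} of that halfspace. The two boundaries and their union are convex, and the class is an isomorphism between the two boundaries.
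\item[(ii)] Recording the side of a vertex for each class embeds $G$ isometrically in $\{0,1\}^{\mathcal E}$. The median of three vertices is their coordinatewise majority.
\item[(iii)] A nonempty convex set $K$ induces a median graph, whose classes are the nonempty traces of those of $G$. Every vertex $v$ has a \emph{gate} $g_K(v)\in K$, which lies in $I(v,x)$ for all $x\in K$. One breadth-first search (BFS) from $K$ finds all gates.
\end{enumerate}
\end{lemma}

We identify vertices with their vectors, and we fix a basepoint $v_0$ as the zero vector. The \emph{signature} $\sigma(u,v)$ is the set of classes on which $u$ and $v$ differ. Thus $d(u,v)=|\sigma(u,v)|$, and
\begin{equation}\label{eq:between}
u\in I(s,t)\iff \sigma(u,s)\cap\sigma(u,t)=\emptyset .
\end{equation}
We write $u\oplus S$ for the vector obtained from $u$ by flipping the coordinates in $S$. A class \emph{crosses} a convex set $K$ if both of its halfspaces meet $K$. By the definition of gates, $\sigma(v,g_K(v))$ is the set of classes that separate $v$ from all of $K$.

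\subsection{Ladders and hypercubes}

Two classes are \emph{orthogonal} if they occur in a common $4$-cycle. A set of pairwise orthogonal classes is a \emph{POF}. A class is \emph{adjacent} to $u$ if one of its edges is incident to $u$. A \emph{POF at $u$} is a POF whose classes are all adjacent to $u$. Following~\cite{BH21}, the \emph{ladder} $L(u,v)$ is the set of classes of $\sigma(u,v)$ that are adjacent to $u$.

\begin{lemma}[POFs and hypercubes~\cite{BH21,BDH24}]\label{le:pof}
The hypercubes containing a vertex $u$ are the sets $\{u\oplus R:R\subseteq S\}$, where $S$ is a POF at $u$. They are convex. Every ladder $L(u,v)$ is a POF at $u$.
\end{lemma}

Single vertices count as hypercubes. Orient the edges away from $v_0$, and let $\Ein(x)=L(x,v_0)$ be the set of classes entering $x$. A hypercube is determined by its \emph{anti-basis} $x$, which is its vertex farthest from $v_0$, together with a subset of $\Ein(x)$.

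\begin{lemma}[Nested halfspaces]\label{le:nest}
Let $e\in\sigma(u,v)\setminus L(u,v)$. There is $f\in L(u,v)$ whose halfspace containing $v$ strictly contains the halfspace of $e$ containing $v$.
\end{lemma}
\begin{proof}
Let $H$ be the halfspace of $e$ containing $v$. Let $f$ be the class of the first edge of a shortest path from $u$ to $g_H(u)$. Since $g_H(u)\in I(u,v)$, we have $f\in L(u,v)$, and so $f\ne e$. Moreover, $f$ separates $u$ from $H$.
\end{proof}

We will also use the trimmed form of Yates's algorithm.

\begin{lemma}[Subset and superset sums~\cite{BHKK08}]\label{le:yates}
Let $\mathcal F$ be a family of sets of size at most $d$ that is closed under taking subsets, with an integer attached to each member. In time $\Ot(|\mathcal F|)$ one can compute, for every $S\in\mathcal F$, the sum over its subsets and the sum over its supersets in $\mathcal F$.
\end{lemma}
\begin{proof}
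Take the elements $e$ one at a time. For each $S\ni e$, add the current value of $S\setminus\{e\}$ to that of $S$. For supersets, add in the other direction.
\end{proof}

\subsection{Types}

The next notion records what a convex set needs to know about a vertex outside it. It is close to the fibers of stars used in~\cite{CLR19,BDH25}.

\begin{definition}
Let $K$ be convex. The \emph{type} of a vertex $s$ with respect to $K$ is the pair $(g,L(g,s))$, where $g=g_K(s)$. The \emph{height} $h(g,T)$ of a type $(g,T)$ is the largest distance to $K$ of a vertex of this type.
\end{definition}

\begin{lemma}[Types]\label{le:types}
Let $K$ be convex.
\begin{enumerate}
\item[(i)] Let $u\in K$, and let $s,t$ have types $(g,T)$ and $(g',T')$. Then $u\in I(s,t)$ if and only if $u\in I(g,g')$ and $T\cap T'=\emptyset$.
\item[(ii)] All types and heights can be computed in time $\Ot(n)$. If $(g,T)$ is a type, then so is $(g,S)$ for every $S\subseteq T$.
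\item[(iii)] For $\ell\ge 2d$, there are $O(n/\ell)$ types of height at least $\ell$. The heights take $O(\sqrt n)$ distinct values.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The signature $\sigma(u,s)$ is the union of $\sigma(u,g)$, whose classes cross $K$, and $\sigma(g,s)$, whose classes do not. The same holds for $t$. By~\eqref{eq:between}, it suffices to prove that $T$ meets $T'$ whenever some class separates both $s$ and $t$ from $K$. Choose such a class $e$ whose halfspace containing $s$ and $t$ is inclusion-maximal. If $e\notin T$, Lemma~\ref{le:nest} applied to $(g,s)$ gives a larger halfspace disjoint from $K$, a contradiction. Hence $e\in T$, and symmetrically $e\in T'$.

(ii) Run a BFS from $K$. A vertex inherits the gate and the ladder of its parent. The class of the parent edge is added to the ladder when it is adjacent to the gate. For $S\subseteq T$, the vertex $g\oplus S$ has type $(g,S)$.

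(iii) If $s$ has type $(g,T)$, so does every vertex of a shortest path from $g\oplus T$ to $s$. A type of height $h$ therefore has at least $h-d+1$ vertices. Both claims follow, because different types have disjoint sets of vertices.
\end{proof}

\subsection{Number of hypercubes}

A halfspace is \emph{peripheral} if it equals its boundary. We remove peripheral halfspaces in an order guided by a largest class. This is a geometric form of the pivoting rule used to list cliques~\cite{TTT06}.

\begin{lemma}[Peeling]\label{le:peel}
Suppose that $n\ge2$, and let $M$ be the largest size of a class. There are convex sets $G_0\subset G_1\subset\dots\subset G_\nu=V$ such that each $H_i=G_i\setminus G_{i-1}$ is a peripheral halfspace of $G_i$. Moreover, $|G_0|=|H_1|=M$, and $|H_i|\le M$ for all $i$.
\end{lemma}
\begin{proof}
Let $G_0$ and $H_1$ be the two boundaries of a class of size $M$. Consider a convex set $K\supsetneq G_1$. Since $G_1$ has gates, some halfspace of $K$ is disjoint from $G_1$. Take an inclusion-minimal one, $H$.

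Suppose that some $v\in H$ is outside the boundary of $H$ in $K$. This boundary is convex, so a halfspace of $K$ contains $v$ and avoids it. That halfspace is connected, hence strictly contained in $H$, a contradiction. So $H$ is peripheral, and $|H|\le M$. Start from $K=V$, remove $H$, and repeat.
\end{proof}

Define
\[
\kappa=\frac{\log 2}{\log(3/2)}=1.70951\ldots,\qquad
\lambda=\frac{\log(9/7)}{\log(3/2)}=0.61981\ldots
\]
For an integer $k$, let $P_k(G)$ count the pairs $(u,Q)$ such that $Q$ is a hypercube, $u\in Q$, and $Q$ lies in no hypercube of dimension greater than $k$.

\begin{lemma}[Counting hypercubes]\label{le:count}
Every median graph satisfies
\[
\sum_{Q\text{ maximal hypercube}}|Q|^{\kappa}\le n^{\kappa}
\qquad\text{and}\qquad
P_k(G)\le n^{2-\lambda}\,2^{\lambda k}.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. The cases $n=1$ and, for the second bound, $k<0$ are immediate. Apply Lemma~\ref{le:peel} and put $x_i=|H_i|/M$. Then $x_1=1$, $0\le x_i\le1$ and $n=M(1+\sum_ix_i)$.

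A hypercube $Q$ falls into one of three cases. It lies in $G_0$; it lies in some $H_i$; or it is obtained from a hypercube of some $H_i$ by doubling it across the class of $H_i$. Every hypercube of $G_0$ or of $H_i$ can be doubled in this way. So a maximal hypercube is the double of a maximal hypercube of some $H_i$. By induction, the first sum is at most $2^\kappa M^\kappa\sum_ix_i^\kappa$. For the same reason,
\[
P_k(G)\le P_{k-1}(G_0)+3\sum_iP_{k-1}(H_i)
\le 2^{\lambda(k-1)}M^{2-\lambda}\Big(1+3\sum_ix_i^{2-\lambda}\Big).
\]
It remains to check that
\[
2\Big(\sum_ix_i^\kappa\Big)^{1/\kappa}\le1+\sum_ix_i,\qquad
\Big(1+3\sum_ix_i^{2-\lambda}\Big)^{\frac1{2-\lambda}}\le2^{\frac\lambda{2-\lambda}}\Big(1+\sum_ix_i\Big).
\]
The left sides are convex and the right sides are affine, so we may assume that all $x_i$ are $0$ or $1$. With $j=\sum_ix_i\ge1$, the inequalities become
\[
2j^{1/\kappa}\le1+j,\qquad 1+3j\le2^\lambda(1+j)^{2-\lambda}.
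\]
Both are equalities for $j=1$ and $j=2$. In both, the right side minus the left side is convex in $j$, so they hold for all $j\ge2$.
\end{proof}

Both bounds are attained by Cartesian products of edges and three-vertex paths, with $k=d$.

\section{Simplex graphs: a quadratic barrier for betweenness}\label{sec:simplex}

The \emph{simplex graph} $K(\Gamma)$ of a graph $\Gamma$ has one vertex for each clique of $\Gamma$, including the empty clique $v_\emptyset$. Two cliques are adjacent if they differ by one element. This graph is median~\cite{BV89}, and its dimension is the clique number of $\Gamma$. A shortest path from $s$ to $t$ deletes the elements of $s\setminus t$ and inserts those of $t\setminus s$, in any order that passes through cliques only.

SETH~\cite{IPZ01} asserts that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $N$ variables has no $O(2^{(1-\varepsilon)N})$-time algorithm.

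\begin{theorem}[Hardness of betweenness]\label{th:bc}
Assume SETH. For every $\varepsilon>0$ there is an integer $d$ such that no algorithm computes $\bc(v_\emptyset)$ in time $O(n^{2-\varepsilon})$ on the $n$-vertex simplex graphs of dimension at most $d$.
\end{theorem}

In these graphs, two vertices are joined by at most $(2d)!$ shortest paths. So $\bc(v_\emptyset)$ is a rational number whose denominator is bounded in terms of $d$, and the hardness does not come from the length of the output. The proof combines the split-and-list method~\cite{Wi05} with interpolation.

\subsection{Construction}

Fix $k\ge2$ and a $k$-CNF formula on $N$ variables. Split the variables into $4k$ groups $X_1,\dots,X_{2k}$ and $Y_1,\dots,Y_{2k}$, each of size at most $\lceil N/4k\rceil$. A \emph{test} is a pair $\theta=(I,J)$ of $k$-subsets of $\{1,\dots,2k\}$. There are $\mu=\binom{2k}{k}^2$ tests. Write $X_I=\bigcup_{i\in I}X_i$ and $Y_J=\bigcup_{j\in J}Y_j$.

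An assignment \emph{fails} $\theta$ if it falsifies a clause whose variables all lie in $X_I\cup Y_J$. Every clause is covered by some test. Hence an assignment satisfies the formula exactly when it fails no test.

For $0\le p\le\mu$, we define a graph $\Gamma_p$ as follows.
\begin{itemize}
\item For each test $\theta=(I,J)$, there is a \emph{left} vertex $(\theta,a)$ for every assignment $a$ of $X_I$, and a \emph{right} vertex $(\theta,b)$ for every assignment $b$ of $Y_J$.
\item Two vertices on the same side are adjacent if their tests differ and their assignments agree on all common variables.
\item A left vertex $(\theta,a)$ and a right vertex $(\theta,b)$ with the same test are adjacent if $(a,b)$ fails $\theta$. No other edge joins the two sides.
\item There are $p$ further left vertices, called \emph{dummies}. Each is adjacent to all other left vertices.
\end{itemize}
Give one \emph{color} to each pair (side, test), and a color of its own to each dummy. Each color class is an independent set.

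\begin{lemma}\label{le:size}
A clique of $\Gamma_p$ that meets both sides has exactly two vertices. The graph $K(\Gamma_p)$ has dimension at most $2\mu$ and $O(2^{N/2})$ vertices. It can be built in time $2^{N/2}N^{O(1)}$.
\end{lemma}
\begin{proof}
All left neighbors of a right vertex have the same color, and symmetrically. This proves the first claim, and the bound on the dimension follows. A clique on one side is determined by its set of colors and by an assignment of the $2k$ groups of that side. A clique meeting both sides is determined by a test and by an assignment of $2k$ groups. Each case has $O(2^{2k\lceil N/4k\rceil})=O(2^{N/2})$ possibilities, which can be listed directly.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{th:bc}]
For two cliques $s,t$, let $\pi(s,t)$ be the fraction of shortest $(s,t)$-paths that contain $v_\emptyset$. It depends only on the subgraph induced by $s\cup t$, and it vanishes unless $s\cap t=\emptyset$.

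For a set $Z$ of colors, let $B_p(Z)$ be the betweenness of $v_\emptyset$ in the simplex graph of the subgraph of $\Gamma_p$ induced by these colors. The number of colors is $2\mu+p$. By inclusion--exclusion,
\[
B_p=\sum_Z(-1)^{2\mu+p-|Z|}B_p(Z)
\]
is the sum of $\pi(s,t)$ over the ordered pairs of nonempty cliques that together use every color.

Consider such a pair. If one clique met both sides, the other would need at least $\mu-1\ge2$ vertices on each side, contrary to Lemma~\ref{le:size}. So one clique, say $s$, has a vertex of every left color, and $t$ has a vertex of every right color. These pairs $\{s,t\}$ are in bijection with the assignments of all $N$ variables.

Suppose that the assignment fails $j$ tests. There are $(\mu+p)!\,\mu!$ shortest $(s,t)$-paths through $v_\emptyset$. Any other shortest path visits a clique meeting both sides. By Lemma~\ref{le:size}, it reduces $s$ to the left vertex of a failed test, inserts the right vertex of that test, deletes the left vertex, and then completes $t$. There are $j\,(\mu+p-1)!\,(\mu-1)!$ such paths. Hence
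\[
\pi(s,t)=\frac{\mu(\mu+p)}{\mu(\mu+p)+j}.
\]
Let $N_j$ be the number of assignments that fail exactly $j$ tests. We obtain
\[
\frac{B_p}{2\mu(\mu+p)}=\sum_{j=0}^{\mu}\frac{N_j}{\mu(\mu+p)+j}\qquad(p=0,\dots,\mu).
\]
The matrix of this system is a Cauchy matrix with distinct row parameters and distinct column parameters, so it is invertible. Therefore the number $N_0$ of satisfying assignments follows from a number of betweenness computations that depends only on $k$. Each is made on a simplex graph with $O(2^{N/2})$ vertices and dimension at most $2\mu$.

We may assume $\varepsilon\le1$. By SETH, choose $k$ such that $k$-SAT has no $O(2^{(1-\varepsilon/3)N})$-time algorithm, and put $d=2\mu$. An algorithm as in the statement would solve $k$-SAT in time $2^{(1-\varepsilon/2)N}N^{O(1)}$, a contradiction.
\end{proof}

\section{Subquadratic-time algorithm for all reach centralities}\label{sec:reach}

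\begin{theorem}[All reach centralities]\label{th:rc}
There is a deterministic algorithm computing $\rc(u)$ for every vertex $u$ of a median graph in time $O(n^{1.867})$.
\end{theorem}

Put $\ell=\lceil n^{2/3}\rceil$. We give three procedures. The first handles the values $\rc(u)\ge2\ell$. The second finds a smaller value in time proportional to the number of hypercubes containing $u$. The third handles all vertices of one hypercube together.

\subsection{Large reach centralities}

\begin{lemma}\label{le:long}
In time $\Ot(n^{5/3})$ one can compute numbers $\rho(u)\le\rc(u)$, for all $u\in V$, such that $\rho(u)=\rc(u)$ whenever $\rc(u)\ge2\ell$.
\end{lemma}
\begin{proof}
Initialize $\rho$ to $0$. Cut a tour of a spanning tree into $O(n/\ell)$ walks with at most $\ell$ edges each.

For such a walk $W$, let $K$ be the set of vertices that agree with $W$ on every class not used by $W$. This is an intersection of halfspaces, so it is convex. It contains $W$ and has diameter at most $\ell$. We find it by a search from $W$ that uses only the classes of $W$.

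For each type with respect to $K$ of height at least $\ell$, select one vertex realizing the height. By Lemma~\ref{le:types}, we select $O(n/\ell)$ vertices. Run a BFS from each of them. For every $u\in W$ and all selected $s,t$, test whether $u\in I(s,t)$. If so, update $\rho(u)$ with $\min\{d(u,s),d(u,t)\}$ when this is larger. The cost is $\Ot(n^2/\ell)$ per walk, and $\Ot(n^3/\ell^2)$ in total.

Suppose that $s,t$ realize $\rc(u)\ge2\ell$ for some $u\in W$. Both are at distance at least $\ell$ from $K$. Replace them by the selected vertices of their types. Their distances to $u$ do not decrease, and $u$ stays between them by Lemma~\ref{le:types}(i).
\end{proof}

\subsection{Vertices in few hypercubes}

\subsubsection{Distance polynomials}

Let $f_u(z)=\sum_{s\in V}z^{d(u,s)}$. We compute these polynomials by factoring the matrix $(z^{d(u,s)})$. The factorization is of the kind used by Lindstr\"om~\cite{Li69} for matrices on semilattices. The two sweeps below are fast zeta transforms, as in~\cite{KKW16}.

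\begin{lemma}\label{le:poly}
All polynomials $f_u$ can be computed modulo $z^{2\ell+1}$ in time $\Ot(n\ell)$.
\end{lemma}
\begin{proof}
Write $x\preceq u$ if $x\in I(v_0,u)$. We claim that
\begin{equation}\label{eq:factor}
f_u=\sum_{x\preceq u}z^{d(x,u)}(1-z^2)^{|\Ein(x)|}\sum_{s\succeq x}z^{d(x,s)}.
\end{equation}
Fix $s$ and put $w=m(v_0,u,s)$. The conditions $x\preceq u$ and $x\preceq s$ together mean $x\preceq w$. In that case $d(x,u)+d(x,s)=d(u,s)+2d(x,w)$. So it suffices to show that
\[
\sum_{x\preceq w}\ \sum_{S\subseteq\Ein(x)}(-1)^{|S|}z^{2(d(x,w)+|S|)}=1.
\]
Put $y=x\oplus S$, so that the exponent is $2d(y,w)$. For a fixed $y\preceq w$, the sets $S$ that occur are exactly the subsets of $L(y,w)$. Their signs cancel unless this ladder is empty, that is, unless $y=w$. This proves~\eqref{eq:factor}.

Sort the classes by increasing distance from $v_0$ to their halfspace not containing $v_0$. If one such halfspace strictly contains another, its class comes earlier. By Lemma~\ref{le:nest}, when $x\preceq u$ and $x\ne u$, the first class of $\sigma(x,u)$ is adjacent to $x$. By induction, there is exactly one directed path from $x$ to $u$ whose classes appear in increasing order.

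Given polynomials $F(x)$, scan the classes in increasing order. For each directed edge $x\to y$ of the current class, add $zF(x)$ to $F(y)$. At the end, $F(u)$ has been replaced by $\sum_{x\preceq u}z^{d(x,u)}F(x)$. The transposed scan takes the classes in decreasing order and adds $zF(y)$ to $F(x)$. Started from $F=1$, it yields the inner sums in~\eqref{eq:factor}. The middle factors cost $\sum_x|\Ein(x)|=m$ multiplications by $1-z^2$. In all we perform $O(m)$ shifts and additions of polynomials with $O(\ell)$ coefficients.
\end{proof}

Within the same time bound we store the power series
\[
F_{x,j}=f_x\,(1-z^2)^{-j}\bmod z^{2\ell+1}\qquad(x\in V,\ 0\le j\le d).
\]
Each division by $1-z^2$ is a computation of prefix sums.

\subsubsection{A local test}

Let $N(u)$ be the number of POFs at $u$, which is also the number of hypercubes containing $u$.

\begin{lemma}\label{le:local}
Given the series $F_{x,j}$ and the list of POFs at $u$, one can compute $\min\{\rc(u),2\ell\}$ in time $\Ot(N(u))$.
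\end{lemma}
\begin{proof}
We use binary search on $r\le2\ell$. By shortening a shortest path, $\rc(u)\ge r$ holds exactly when $u\in I(s,t)$ for some $s,t$ both at distance $r$ from $u$.

For a POF $S$ at $u$, let $A_r(S)$ be the number of vertices $s$ with $d(u,s)=r$ and $S\subseteq L(u,s)$. By Lemma~\ref{le:types}(i) with $K=\{u\}$, we have $u\in I(s,t)$ if and only if $L(u,s)\cap L(u,t)=\emptyset$. So the number of suitable ordered pairs is
\[
\sum_{S\text{ POF at }u}(-1)^{|S|}A_r(S)^2 .
\]
To obtain the numbers $A_r(S)$, we use the identity
\[
\sum_{R\subseteq S}(-1)^{|S|-|R|}z^{2|S|-|R|}f_{u\oplus R}=(1-z^2)^{|S|}\sum_{i\ge0}A_i(S)z^i .
\]
Indeed, a vertex $s$ contributes to the left side $z^{d(u,s)}$ times one factor for each $e\in S$. This factor is $z\cdot z^{-1}-z^2=1-z^2$ if $e\in\sigma(u,s)$, and $z\cdot z-z^2=0$ otherwise. Hence, for $|S|=j$,
\[
A_r(S)=\sum_{R\subseteq S}(-1)^{j-|R|}\,[z^{r-2j+|R|}]\,F_{u\oplus R,\,j}.
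\]
For fixed $r$ and $j$, the summand depends only on $R$ and is read from the stored series. So $d+1$ applications of Lemma~\ref{le:yates} give all $A_r(S)$.
\end{proof}

If $G$ is itself a hypercube, then $N(u)=n$ for all $u$, and Lemma~\ref{le:local} saves nothing. The next subsection deals with this situation.

\subsection{Vertices of a large hypercube}

\subsubsection{Counting the intervals through each vertex}

The following identity is a degenerate case of the star--triangle relation of the Ising model (see~\cite{Ba82}). It turns a condition on three vertices into a product of three functions of two vertices, summed over an auxiliary vertex.

\begin{lemma}[Intervals of a hypercube]\label{le:startriangle}
Let $Q$ be a hypercube of dimension $j\le\log n$, and let $a,b:Q\to\{0,\dots,n\}$. In time $\Ot(2^j)$ one can compute, for all $u\in Q$ and all $i,i'$, the number
\[
W_{i,i'}(u)=\sum_{\substack{s,t\in Q:\ u\in I(s,t)\\ d(u,s)=i,\ d(u,t)=i'}}a(s)\,b(t).
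\]
\end{lemma}
\begin{proof}
We work in $\mathbb Z[\alpha,\beta]$. For three bits $s,t,u$, a direct check gives
\[
\sum_{x\in\{0,1\}}\alpha^{[x\ne s]}\beta^{[x\ne t]}(-\alpha\beta)^{[x\ne u]}=
\begin{cases}
1-\alpha^2\beta^2&\text{if }s=t=u,\\
\alpha(1-\beta^2)&\text{if }s\ne t=u,\\
\beta(1-\alpha^2)&\text{if }t\ne s=u,\\
0&\text{if }s=t\ne u.
\end{cases}
\]
Define
\[
\hat a(x)=\sum_sa(s)\alpha^{d(x,s)},\qquad
\hat b(x)=\sum_tb(t)\beta^{d(x,t)},\qquad
\Phi(u)=\sum_x\hat a(x)\hat b(x)(-\alpha\beta)^{d(x,u)}.
\]
Each of the three sums applies a tensor power of a $2\times2$ matrix. Treating one coordinate at a time, we evaluate them with $O(j2^j)$ operations on polynomials of degree $O(j)$.

Multiply the one-bit identity over all coordinates. The triples with $u\notin I(s,t)$ vanish, and we get
\[
\Phi(u)=\sum_{i+i'\le j}W_{i,i'}(u)\;\alpha^i\beta^{i'}(1-\beta^2)^i(1-\alpha^2)^{i'}(1-\alpha^2\beta^2)^{j-i-i'}.
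\]
The polynomial multiplying $W_{i,i'}(u)$ is $\alpha^i\beta^{i'}$ plus terms of higher total degree. So the numbers $W_{i,i'}(u)$ can be read off in order of increasing $i+i'$, subtracting each term once it is known.
\end{proof}

\subsubsection{Paths that leave the hypercube}

\begin{lemma}\label{le:cube}
Given a hypercube $Q$ of $G$, one can compute $\rc(u)$ for all $u\in Q$ in time $\Ot(n^{3/2})$.
\end{lemma}
\begin{proof}
Compute the types with respect to $Q$. By Lemma~\ref{le:types}(i), we have $\rc(u)\ge r$ exactly when there is an ordered pair of types $(g,T),(g',T')$ with
\begin{equation}\label{eq:valid}
T\cap T'=\emptyset,\quad u\in I(g,g'),\quad d(u,g)+h(g,T)\ge r,\quad d(u,g')+h(g',T')\ge r.
\end{equation}
Each $\rc(u)$ is a height plus an integer between $0$ and $d$. By Lemma~\ref{le:types}(iii), only $\Ot(\sqrt n)$ values of $r$ need to be tried. It therefore suffices, for a fixed $r$, to count the pairs~\eqref{eq:valid} for all $u\in Q$ in time $\Ot(n)$.

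For each set $S$ that occurs in a type, let $Q_S$ be the set of $g\in Q$ such that $(g,S)$ is a type. These are the vertices of $Q$ adjacent to all classes of $S$. So $Q_S$ is an intersection of $Q$ with boundaries. It is convex, hence a subcube of $Q$. The sum $\sum_S|Q_S|$ is the number of types, which is at most $n$.

For $g\in Q_S$ and $0\le i\le d$, let $w_{S,i}(g)$ be the number of types $(g,T)$ with $T\supseteq S$ and $h(g,T)\ge r-i$. Lemmas~\ref{le:types}(ii) and~\ref{le:yates} give all these numbers in time $\Ot(n)$. By inclusion--exclusion over $S\subseteq T\cap T'$, the number of pairs~\eqref{eq:valid} is
\[
\sum_S(-1)^{|S|}\sum_{i,i'=0}^{d}\ \sum_{\substack{g,g'\in Q_S:\ u\in I(g,g')\\ d(u,g)=i,\ d(u,g')=i'}}w_{S,i}(g)\,w_{S,i'}(g').
\]
Since $Q_S$ is convex, the innermost sum vanishes for $u\notin Q_S$. For all $u\in Q_S$, it is given by Lemma~\ref{le:startriangle} applied to $Q_S$, with $a=w_{S,i}$ and $b=w_{S,i'}$. The total time is $\Ot(\sum_S|Q_S|)=\Ot(n)$.
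\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{th:rc}]
Put $\gamma=0.21465$ and $k=\lfloor(1-\gamma)\log n\rfloor$.

We first list the maximal hypercubes of dimension greater than $k$. A maximal hypercube with anti-basis $x$ uses all of $\Ein(x)$. The hypercube spanned by $\Ein(x)$ at $x$ is maximal unless some out-neighbor $y$ of $x$ satisfies $\Ein(x)\subseteq\Ein(y)$. So the anti-bases are found in time $\Ot(n)$. By Lemma~\ref{le:count}, there are at most $n^{\kappa\gamma}$ such hypercubes. We apply Lemma~\ref{le:cube} to each, in total time $\Ot(n^{3/2+\kappa\gamma})$.

Let $U$ be the set of remaining vertices. None of them lies in a hypercube of dimension greater than $k$. Hence Lemma~\ref{le:count} gives
\[
\sum_{u\in U}N(u)\le P_k(G)\le n^{2-\lambda\gamma}.
\]
Next we list the POFs at the vertices of $U$. If a hypercube with anti-basis $x$ meets $U$, then $|\Ein(x)|\le k$. For each $x$ with $|\Ein(x)|\le k$, enumerate the sets $R\subseteq\Ein(x)$. Whenever $u=x\oplus R$ is in $U$, add every $S$ with $R\subseteq S\subseteq\Ein(x)$ to the list of $u$. Each POF at each $u\in U$ appears once. This takes time $\Ot(2^kn+n^{2-\lambda\gamma})$.

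Lemmas~\ref{le:poly} and~\ref{le:local} now give $\min\{\rc(u),2\ell\}$ for all $u\in U$. The maximum of this number and the number $\rho(u)$ of Lemma~\ref{le:long} is $\rc(u)$. The total time is
\[
\Ot\big(n^{5/3}+n^{2-\gamma}+n^{3/2+\kappa\gamma}+n^{2-\lambda\gamma}\big),
\]
and all four exponents are below $1.86696$.
\end{proof}

\section{Subquadratic-time algorithm for the hyperbolicity}\label{sec:hyp}

\begin{theorem}[Hyperbolicity]\label{th:hyp}
There is a randomized algorithm computing the hyperbolicity of a median graph in time $O(n^{1.982})$, with error probability $O(n^{-6})$.
\end{theorem}

We use the two main results of~\cite{BDH25} as subroutines.

\begin{lemma}[Eccentricities and distance oracle~\cite{BDH25}]\label{le:bdh}
In time $O(n\log^4n)$ one can compute all eccentricities of an $n$-vertex median graph, and a data structure that returns the distance between any two vertices in time $O(\log^4n)$.
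\end{lemma}

\subsection{Translates}

Two ordered pairs of vertices $(x,y)$ and $(x',y')$ are \emph{translates} if $y-x=y'-x'$ as integer vectors. In this case $x$ and $x'$ agree on $\sigma(x,y)$, and the pairs $(x,x')$ and $(y,y')$ are translates too. We call $\min\{d(x,y),d(x,x')\}$ the \emph{value} of these translates.

The next lemma is a form of the known description of hyperbolicity in median graphs by isometric grids~\cite{CDEHV08,Ha14}. We include a proof of the exact statement we need.

\begin{lemma}[Hyperbolicity and translates]\label{le:rect}
The hyperbolicity $\delta(G)$ is the largest value of two translates.
\end{lemma}
\begin{proof}
Consider four vertices $v_1,\dots,v_4$. A class separating one of them from the other three adds $1$ to each of the three sums. Let $n_1,n_2,n_3$ count the classes that split them as $v_1v_2|v_3v_4$, $v_1v_3|v_2v_4$ and $v_1v_4|v_2v_3$. By symmetry, assume $n_1\ge n_2\ge n_3$. Half the difference of the two largest sums is then $n_2-n_3$. For the four vertices of two translates, $n_3=0$ and $n_2$ is their value. So $\delta(G)$ is at least every value.

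Conversely, replace each of the four vertices by the median of the other three, simultaneously. This keeps $n_1,n_2,n_3$, and no class now separates one vertex from the other three. After flipping coordinates, the vertices read $000$, $011$, $101$, $110$ on three blocks of classes, of sizes $n_1,n_2,n_3$. They agree on all other classes. Taking medians produces the vertices $100$ and $010$. The pairs $(000,100)$ and $(010,110)$ are translates of value $n_2\ge n_2-n_3$.
\end{proof}

\begin{definition}
For $x,y\in V$, let $C(x,y)$ be the set of vertices $x'$ such that $x'+(y-x)$ is a vertex.
\end{definition}

Lemma~\ref{le:rect} says that $\delta(G)=\max_{x,y}\min\{d(x,y),\operatorname{diam}C(x,y)\}$.

For convex sets $D\subseteq K$ and a set $\sigma$ of classes, consider the pairs $(x,y)\in K\times D$ with signature $\sigma$. The two vertices of such a pair have the same restriction to $\mathcal E\setminus\sigma$. Let $r_{K,D}(\sigma)$ be the number of distinct restrictions obtained in this way, and put $r_K=r_{K,K}$.

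\begin{lemma}\label{le:C}
The set $C(x,y)$ is convex. It has $r_V(\sigma(x,y))$ vertices, and its diameter depends only on $\sigma(x,y)$.
\end{lemma}
\begin{proof}
Let $(x',y')$ and $(x'',y'')$ be translates of $(x,y)$, and let $w\in I(x',x'')$. A coordinatewise check gives $w+(y-x)=m(w,y',y'')$, which is a vertex. This proves convexity.

Put $\sigma=\sigma(x,y)$. The vertices of $C(x,y)$ agree on $\sigma$, so restricting them to $\mathcal E\setminus\sigma$ preserves distances. If $\sigma(s,t)=\sigma$, then $(m(x,s,t),m(y,s,t))$ is a translate of $(x,y)$ with the same restriction as $s$. So the restrictions of the vertices of $C(x,y)$ are exactly those counted by $r_V(\sigma)$.
\end{proof}

\subsection{Number of translates}

The following inequality shows that the large sets $C(x,y)$ have subquadratic total size, provided that only one is counted for each signature. It is an equality for hypercubes.

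\begin{lemma}[Counting translates]\label{le:energy}
Let $p=\log3$. For all nonempty convex sets $D\subseteq K$,
\[
\sum_\sigma r_{K,D}(\sigma)^p\le|K|\,|D|.
\]
In particular, $\sum_\sigma r_V(\sigma)^p\le n^2$.
\end{lemma}
\begin{proof}
We first describe a partition of $K$ associated with $D$. Group the vertices $x\in K$ by the set $\omega=\sigma(x,g_D(x))$. Each group $K_\omega$ is obtained by fixing all coordinates that do not cross $D$, so it is convex. Flipping $\omega$ maps $K_\omega$ onto a subset $D_\omega$ of $D$. This subset is convex, since it is the intersection of $D$ with a set $C(\cdot,\cdot)$ of the median graph $K$. We have $|K_\omega|=|D_\omega|\le|D|$ and $\sum_\omega|D_\omega|=|K|$.

We use induction on $|K|+|D|$. The case $|K|=1$ is trivial.

\emph{Case $D\ne K$.} The signature of a pair in $K_\omega\times D$ is $\omega\cup\sigma'$, where the classes of $\sigma'$ cross $D$. It determines $\omega$, and $r_{K,D}(\omega\cup\sigma')=r_{D,D_\omega}(\sigma')$. By induction, the sum is at most $\sum_\omega|D||D_\omega|=|K||D|$.

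\emph{Case $D=K$.} Let $H$ be a peripheral halfspace of $K$, given by Lemma~\ref{le:peel}, and let $f$ be its class. Put $K'=K\setminus H$, and let $B\subseteq K'$ be the boundary matched with $H$. Write $h=|H|$ and $|K'|=th$, so that $t\ge1$.

For $f\notin\sigma$, we have
\[
r_K(\sigma\cup\{f\})=r_{K',B}(\sigma),\qquad r_K(\sigma)=r_{K'}(\sigma)+r_B(\sigma).
\]
By induction, the signatures containing $f$ contribute at most $th^2$, and $\sum_\sigma r_{K'}(\sigma)^p\le t^2h^2$. It remains to bound the increase caused by $r_B$.

Let $\mathcal S$ be the family of all sets of classes that cross $B$. The vector $b=r_B$ is supported on $\mathcal S$, and $\|b\|_p\le h^{2/p}$ by induction. Let $a$ be the restriction of $r_{K'}$ to $\mathcal S$. Partition $K'$ with respect to $B$ as above. A pair with signature in $\mathcal S$ lies inside one group, and different groups give different restrictions. Hence $a=\sum_\omega r_{K'_\omega}$. By Minkowski's inequality and induction,
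\[
\|a\|_p\le\sum_\omega|K'_\omega|^{2/p}\le h^{2/p-1}|K'|=t\,h^{2/p}.
\]
H\"older's inequality now gives
\begin{align*}
\sum_{\sigma\in\mathcal S}\big((a+b)^p-a^p\big)
&=\int_0^1p\sum_{\sigma\in\mathcal S}(a+sb)^{p-1}b\;ds\\
&\le\int_0^1p\,\|a+sb\|_p^{p-1}\|b\|_p\,ds
\le h^2\big((t+1)^p-t^p\big).
\end{align*}
The function $(t+1)^p-t^p$ equals $2$ at $t=1$. For $t\ge1$, its derivative is at most $p(2^{p-1}-1)=p/2<1$. So it is at most $t+1$. The whole sum is therefore at most
\[
th^2+t^2h^2+(t+1)h^2=(t+1)^2h^2=|K|^2.\qedhere
\]
\end{proof}

\subsection{The algorithm}

Put $\Lambda=n^{1/16}$. We give one procedure for pairs with at least $\Lambda$ translates and one for the other pairs. Each returns $0$ or the value of two translates, hence a lower bound on $\delta(G)$.

We compare pairs by hashing. Give each class an independent random label of $\lceil10\log n\rceil$ bits. For each vertex $v$, one BFS computes the sum and the bitwise XOR of the labels in $\sigma(v_0,v)$. The difference of the sums at $y$ and $x$ is a key for the vector $y-x$. The XOR of the two XOR values is a key for $\sigma(x,y)$. There are at most $n^2$ vectors and signatures, so with probability $1-O(n^{-6})$ no two different vectors, and no two different signatures, have the same key. We assume this from now on.

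\subsubsection{Pairs with many translates}

\begin{lemma}\label{le:many}
With probability $1-O(n^{-6})$, in time $\Ot(n^{2-(p-1)/32})$, one finds a value that is at least $\min\{d(x,y),\operatorname{diam}C(x,y)\}$ for every pair with $|C(x,y)|\ge\Lambda$.
\end{lemma}
\begin{proof}
Sample each vertex independently with probability $96\ln n/\Lambda$. List the pairs $(x,y)$ with $x$ sampled and $y$ arbitrary, and group them by $y-x$. Call a group \emph{frequent} if it has at least $48\ln n$ pairs. The size of the group of $y-x$ is the number of sampled vertices in $C(x,y)$. By Chernoff's bounds, the following all hold with probability $1-O(n^{-6})$:
\begin{itemize}
\item the list has $\Ot(n^2/\Lambda)$ pairs;
\item the group of $y-x$ is frequent whenever $|C(x,y)|\ge\Lambda$;
\item it is not frequent whenever $|C(x,y)|\le\Lambda/4$.
\end{itemize}
Keep one pair for each signature that occurs in a frequent group. By Lemma~\ref{le:C}, it suffices to treat these pairs. By Lemma~\ref{le:energy}, their sets $C(x,y)$ have total size $O(n^2/\Lambda^{p-1})$.

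We build each set $C(x,y)$ by a graph search. Let $(x',y')$ be a translate of $(x,y)$. The neighbors of $x'$ in $C(x,y)$ correspond to the classes outside $\sigma(x,y)$ that are adjacent to both $x'$ and $y'$. At most $d$ classes of $\sigma(x,y)$ are adjacent to $x'$, and the keys identify them.

To list the classes adjacent to both vertices, put $\Delta=\Lambda^{(p-1)/2}$. If $x'$ has degree at most $\Delta$, scan its edges. There are $O(m/\Delta)$ vertices of larger degree. For each of them, precompute the answers for all $y'$ in time $O(m)$. A set $C(x,y)$ induces a median graph, so it has $\Ot(|C(x,y)|)$ edges. It is therefore built in time $\Ot(\Delta\,|C(x,y)|)$, and Lemma~\ref{le:bdh} gives its diameter.

Return the largest $\min\{d(x,y),\operatorname{diam}C(x,y)\}$ found. The total time is
\[
\Ot\big(n^2/\Lambda+n^2/\Delta+\Delta n^2/\Lambda^{p-1}\big)=\Ot(n^2/\Delta).\qedhere
\]
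\end{proof}

\subsubsection{Pairs with few translates}

This case follows the high-degree/low-degree method of Alon, Yuster and Zwick for $4$-cycles~\cite{AYZ97}, with POFs in the role of vertices.

\begin{lemma}\label{le:few}
In time $O(n^{1.97})$ one finds a value that is at least that of any translates $(x,y),(x',y')$ with $|C(x,y)|<\Lambda$ and $|C(x,x')|<\Lambda$.
\end{lemma}
\begin{proof}
Let $T$ be a nonempty POF at a vertex $u$, with $|T|\le\log\Lambda$. Its \emph{face} $F(u,T)$ is the set of vertices that agree with $u$ on $T$ and are adjacent to every class of $T$. A face is an intersection of boundaries, so it is convex. We index faces by $T$ and by the coordinates of $u$ on $T$.

The total size $N$ of the faces is the number of such pairs $(u,T)$. We list these pairs by running through the hypercubes of dimension at most $\log\Lambda$, using their anti-bases. With $\mathsf H$ the binary entropy function, $\mathsf H(1/16)<0.338$, and so
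\[
N\le n\Lambda\sum_{j\le(\log n)/16}\binom dj\le n^{1+1/16+\mathsf H(1/16)}\le n^{1.401}.
\]
The listing takes time $\Ot(n^{1.401})$.

We now form a list of ordered pairs. A face $F$ with $|F|\le\sqrt n$ contributes all pairs in $F\times F$. A larger face contributes the $n$ pairs $(g_F(v),v)$, found by one BFS. The list has $O(N\sqrt n)$ entries. Remove duplicates, group the pairs into families of translates, and discard the groups of size at least $\Lambda$. In each remaining group, evaluate every two pairs with the oracle of Lemma~\ref{le:bdh}. The time is $\Ot(N\sqrt n\,\Lambda)=O(n^{1.97})$.

Consider translates as in the statement. We may assume that their value is positive. Put $T=L(x,x')$ and $T'=L(x',x)$. The hypercubes spanned by $T$ at $x$ and by $T'$ at $x'$ lie in $I(x,x')\subseteq C(x,y)$. Hence $|T|,|T'|\le\log\Lambda$. This inclusion also shows that the face $F=F(x,T)$ contains $y$, and that $F'=F(x',T')$ contains $y'$.

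If both faces have size at most $\sqrt n$, the list contains $(x,y)$ and $(x',y')$. Their group has size at most $|C(x,y)|<\Lambda$, so their value is found.

Otherwise assume, by symmetry, that $|F|>\sqrt n$. Every class of $T$ separates $x'$ from $F$. By Lemma~\ref{le:nest}, so does every class of $\sigma(x,x')$. Thus all vertices of $F$ agree with $x$ on $\sigma(x,x')=\sigma(y,y')$. It follows that $g_F(x')=x$ and $g_F(y')=y$. The list therefore contains the translates $(x,x')$ and $(y,y')$, which have the same value. Their group has size at most $|C(x,x')|<\Lambda$, so this value is found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
Return the larger of the values found in Lemmas~\ref{le:many} and~\ref{le:few}. By Lemma~\ref{le:rect}, it is at most $\delta(G)$. Let $(x,y)$ and $(x',y')$ be translates of value $\delta(G)$. If $C(x,y)$ or $C(x,x')$ has at least $\Lambda$ vertices, Lemma~\ref{le:many} reaches this value. Otherwise Lemma~\ref{le:few} does. Finally, $2-(p-1)/32<1.9818$. We stop any run that exceeds the time bound, which happens only on the failure events already counted.
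\end{proof}

\section{Conclusion}\label{sec:conclusion}

Of the three parameters named in~\cite{BDH24,BDH25}, the reach centrality and the hyperbolicity can be computed in truly subquadratic time on all median graphs. The betweenness centrality cannot, unless SETH fails.

We do not claim that the exponents $1.867$ and $1.982$ are optimal, and we know no superlinear lower bound for the reach centralities. For the hyperbolicity there is an obstacle to quasilinear time. If $\Gamma$ is bipartite, Lemma~\ref{le:rect} shows that $\delta(K(\Gamma))\ge2$ exactly when $\Gamma$ contains a $4$-cycle. So, already in dimension two, the problem is as hard as detecting a $4$-cycle in a bipartite graph, for which the classical bound is $O(m^{4/3})$~\cite{AYZ97}.

In Theorem~\ref{th:bc}, the dimension grows as $\varepsilon$ tends to $0$. The complexity of betweenness in a fixed small dimension remains open. Finally, this article does not improve the computation of eccentricities. In particular, it does not settle the question from~\cite{BDH24} of computing them in strictly linear time.

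\end{document}
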